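# Converse of the Isotropy Theorem for Tetragonal Magnetic Insulators with Spin–Orbit Coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Yildirim, Harris, Aharony and Entin-Wohlman proved that the spin Hamiltonian $\mathcal H_S$ of a tetragonal copper oxide layer is isotropic to all orders in hopping and spin–orbit coupling, provided that Coulomb exchange is absent and hopping is between nearest neighbors. We turn this into a necessary and sufficient condition for hopping of any finite range. Every orbital carries one of four symmetry labels. Under a mild nondegeneracy assumption, any hopping between different labels makes $\mathcal H_S$ anisotropic for almost all orbital energies and direct Coulomb interactions. A U(1) symmetry always survives. The proof rests on nonperturbative bounds, uniform in the volume, for the energy of a uniform spin flip. In the CuO$_2$ plane the condition fails for every nonzero two-center hopping between neighboring oxygens. We obtain the resulting anisotropy of the straight Cu–O–Cu bond at order $t_{pd}^4t_{pp}^2$, to all orders in the spin–orbit coupling. It is comparable to the anisotropy due to Coulomb exchange, but cancels against second neighbors in the classical Néel energy.

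## I. INTRODUCTION

Spin–orbit coupling does not always make superexchange anisotropic. Moriya [1] derived the general form of the anisotropic terms. Kaplan [2] and Shekhtman, Entin-Wohlman and Aharony [3] found that, in his approximation, local spin rotations remove them from a single bond. In one-band models the obstruction to doing this on a whole lattice lies in its closed loops [6].

Yildirim, Harris, Aharony and Entin-Wohlman (YHAE) [4] found a stronger cancellation in tetragonal layers. They kept all copper $3d$ and oxygen $2p$ orbitals and arbitrary direct (Hartree) Coulomb terms. For nearest-neighbor Cu–Cu or Cu–O hopping they proved that $\mathcal H_S$ is isotropic to all orders, and they attributed the anisotropy of tetragonal cuprates to Coulomb exchange. A treatment of the full on-site interaction reached the same conclusion [5]. YHAE noted that their proof needs the restriction on the hopping, but did not determine what happens without it.

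In other geometries Coulomb exchange is known to be dispensable. On 90° bonds the direct repulsion on the oxygens produces anisotropy [7–9]. Tornow, Entin-Wohlman and Aharony [8] also found such a term for the Cu–O–O–Cu path in edge-sharing cuprates. Ligand–ligand hopping has recently been studied as a source of anisotropy in CrI$_3$ [10]. These are finite-order calculations for particular bonds. To our knowledge, neither a converse of the isotropy theorem nor a Hartree anisotropy of the straight tetragonal bond has been obtained.

We address three points. 1) We bound the energy of a uniform spin flip in the polarized insulator, for intra-orbital repulsion of any strength. 2) We use these bounds to identify all hoppings for which the isotropy theorem holds. This is our main result. 3) We calculate the leading anisotropy of the CuO$_2$ plane with oxygen–oxygen hopping and no Coulomb exchange.

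Section II defines the model. Sections III, IV and V treat the three points in turn, and Sec. VI summarizes them. Two calculations are placed in Appendices.

## II. HUBBARD HAMILTONIAN AND ITS SYMMETRY

### A. Model

The coppers form a square lattice of unit spacing, with one hole per copper and an oxygen at the center of each bond. The copper orbitals are
$$d_0\sim x^2-y^2,\quad d_1\sim3z^2-r^2,\quad d_x\sim yz,\quad d_y\sim zx,\quad d_z\sim xy .$$
On the oxygen at $\hat x/2$ we write $p_{\sigma x},p_{\pi x},p_{\zeta x}$ for $p_x,p_y,p_z$. On the oxygen at $\hat y/2$ we write $p_{\sigma y},p_{\pi y},p_{\zeta y}$ for $p_y,p_x,p_z$. The Hamiltonian is
$$
\mathcal H=\sum_{r\alpha}\epsilon_\alpha n_{r\alpha}+\lambda\sum_{\text{Cu holes}}\mathbf L\cdot\mathbf S+\mathcal H_{\rm hop}
+\frac12\sum_{r\alpha\beta}U_{\alpha\beta}\,n_{r\alpha}(n_{r\beta}-\delta_{\alpha\beta}). \tag{1}
$$
The hopping is real, spin independent and of finite range, and it has the symmetry of the flat tetragonal layer. It may contain Cu–Cu, Cu–O and O–O terms. Omitting the oxygens gives the "generic" model of Ref. [4].

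We set $\epsilon_0=0$. Let $\mathcal D$ be the convex set of tetragonal parameters $(\epsilon,U)$ with
$$\epsilon_\alpha>2|\lambda|\ \ (\alpha\ne0),\qquad U_{\alpha\beta}\ge0,\qquad U_{\alpha\alpha}>0 .$$
Since $\|\mathbf L\cdot\mathbf S\|=3/2$, the lowest ionic level in $\mathcal D$ is a single Kramers doublet.

### B. Canonical Transformation

For an orbital centered at $r$, let $\eta_a$ be its parity under the mirror normal to the axis $a$ through $r$, multiplied by $(-1)^{2r_a}$. This reproduces the labels of Ref. [4]:

| Label | $(\eta_x,\eta_y,\eta_z)$ | Orbitals |
|---|---|---|
| $0$ | $(+,+,+)$ | $d_0,\ d_1,\ p_{\sigma x},\ p_{\sigma y}$ |
| $z$ | $(-,-,+)$ | $d_z,\ p_{\pi x},\ p_{\pi y}$ |
| $x$ | $(+,-,-)$ | $d_x,\ p_{\zeta y}$ |
| $y$ | $(-,+,-)$ | $d_y,\ p_{\zeta x}$ |

Hopping in the plane conserves $\eta_z$. It therefore either conserves the label or connects $0\leftrightarrow z$ or $x\leftrightarrow y$. We call the latter hoppings *mixing*.

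Following YHAE, we define pseudospin states $\psi_\alpha\otimes\tau_\alpha|\mu\rangle$. Here $\tau_\alpha=1$ for label 0, and $\tau_\alpha=i\sigma^a$ for label $a=x,y,z$. The Hartree terms are unchanged. The operator $L_a$ is imaginary and connects only orbitals for which $\tau_\beta^\dagger(i\sigma^a)\tau_\alpha=\pm1$, so the spin–orbit term becomes real and independent of pseudospin. A label-conserving hop is unchanged, while a mixing hop acquires a factor $\pm i\sigma^z$.

We form Bloch sums using the actual atomic positions and a factor $i$ for each $p$ orbital. By inversion symmetry the Bloch amplitudes of the original hopping are then real. The one-hole Hamiltonians for the two pseudospins are
$$
h_\uparrow(k)=h_R(k)+ih_I(k),\qquad h_\downarrow(k)=h_\uparrow(k)^*, \tag{2}
$$
with $h_R$ real symmetric and $h_I$ real antisymmetric. The elements of $h_I$ are, up to sign, the mixing amplitudes.

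Reflecting the separation $d_x\to-d_x$ in the Bloch sum shows that an amplitude vanishes at $k_x=\pi$ unless the two orbitals have equal $\eta_x$. The same holds for $y$. Hence
$$
h_I(k)=0\quad\text{on the zone boundary.} \tag{3}
$$

Equation (2) shows that the $z$ component of the total pseudospin is conserved for every hopping. Hartree terms therefore never produce biaxial exchange. If $h_I=0$, all three components are conserved, which is the isotropy theorem of YHAE.

### C. Spin Hamiltonian

We multiply the hopping by $s$, and define $\mathcal H_S$ as the canonical (Schrieffer–Wolff) expansion in $s$ on the manifold with one ground-doublet hole per copper. We call $\mathcal H_S$ *isotropic* if every order commutes with the total spin.

Two properties of this expansion will be used. First, its coefficients are analytic on $\mathcal D$, because the unperturbed manifold is gapped there. Second, its $n$th order is a sum over connected clusters of at most $n$ hopping bonds [12].

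## III. ENERGY OF A UNIFORM SPIN FLIP

In this section $U_{\alpha\beta}=U_\alpha\delta_{\alpha\beta}$, with $0<U_{\min}\le U_\alpha\le U_{\max}$, and no expansion is made. Let $E_1(k)$ and $E_2(k)$ be the two lowest eigenvalues of $h_\uparrow(k)$, and let $u(k)$ be the normalized lowest eigenvector. We assume that the lowest band is narrower than the gap above it:
$$
\Gamma\equiv\min E_2+\min E_1-2\max E_1>0 .
$$

Consider an $L\times L$ torus with $N=L^2$ holes. The state $|F\rangle$ in which the lowest $\uparrow$ band is filled is an exact eigenstate, with energy $E_F$. Let $E_F+\omega_L$ be the lowest energy among states with one reversed pseudospin and the same crystal momentum as $|F\rangle$.

Writing $\langle\cdots\rangle$ for the average over allowed $k$, define
$$
Q[c]=\sum_\alpha\Big(\langle|u_\alpha|^2\rangle\langle|c\,u_\alpha|^2\rangle-|\langle c\,u_\alpha^{*2}\rangle|^2\Big),\qquad
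\mu_L=\inf_{\langle|c|^2\rangle=1}Q[c]. \tag{4}
$$
Replacing the averages by zone integrals defines $\mu_\infty$. We call $u$ *real up to phases* if $u_\alpha(k)e^{-i\varphi(k)-i\theta_\alpha}$ is real for some function $\varphi$ and some constants $\theta_\alpha$.

**Theorem 1.** *For every $L$,*
$$
\min\Big(\frac{U_{\min}}2,\frac\Gamma3\Big)\,\mu_L\le\omega_L\le U_{\max}\,\mu_L . \tag{5}
$$
*If $u$ is real up to phases, then $\omega_L=0$. Otherwise $\mu_\infty>0$, and $\omega_L$ stays above a positive constant as $L\to\infty$.*

Forms like Eq. (4) are familiar from band-projected flat-band ferromagnets, for which Gonçalves *et al.* [11] bound the magnon gap by quantum geometry. Equation (5) concerns the unprojected Hamiltonian with a dispersive band.

*Proof.* Let $\gamma_{k\mu}^\dagger$ create a hole in the lowest band. The states of the sector that have all holes in this band are
$$
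|c\rangle=N^{-1/2}\sum_kc(k)\,\gamma^\dagger_{k\downarrow}\gamma_{k\uparrow}|F\rangle .
$$
By Eq. (2) their one-body energy is exactly $E_F$. In any other eigenstate of the one-body part, at least one hole is in a higher band, which costs at least $\min E_2-\max E_1$. Moving the $\downarrow$ hole within the lowest band recovers at most the bandwidth. All these states therefore lie at least $\Gamma$ above $E_F$.

There is only one $\downarrow$ hole, so $D=\sum_{r\alpha}n_{r\alpha\uparrow}n_{r\alpha\downarrow}$ is a projector. The interaction lies between $U_{\min}D$ and $U_{\max}D$. If $a_{r\alpha\mu}$ annihilates a hole, then up to a phase
$$
a_{r\alpha\uparrow}a_{r\alpha\downarrow}|c\rangle=N^{-3/2}\sum_{p,k}e^{i(p+k)\cdot r}\,u_\alpha(p)\,c(k)u_\alpha^*(k)\,\gamma_{p\uparrow}\gamma_{k\uparrow}|F\rangle .
$$
Taking the squared norm and summing over $r$ and $\alpha$ gives $\langle c|D|c\rangle=Q[c]$. The variational principle now yields the upper bound.

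For the lower bound, split a normalized state as $\psi=\psi_0+\psi_1$, where $\psi_0$ has the form $|c\rangle$ and $\psi_1$ is orthogonal to all such states. Then
$$
\langle\psi|\mathcal H-E_F|\psi\rangle\ge\Gamma\|\psi_1\|^2+U_{\min}\|D\psi\|^2 .
$$
Since $\mu_L\le1$ and $\|D\psi_0\|\le\|D\psi\|+\|\psi_1\|$, we also have
$$
\mu_L\le\|D\psi_0\|^2+\|\psi_1\|^2\le2\|D\psi\|^2+3\|\psi_1\|^2 .
$$
These two inequalities give the lower bound.

Each term of $Q$ is nonnegative by the Schwarz inequality. It vanishes exactly when $c\,u_\alpha^*=\kappa_\alpha u_\alpha$ with $\kappa_\alpha$ constant. A nonzero $c$ satisfying this for all $\alpha$ exists if and only if $u$ is real up to phases. Appendix A shows that $\mu_\infty=0$ only if such a $c$ exists, and that otherwise $\mu_L$ stays away from zero. ∎

## IV. CONVERSE OF THE ISOTROPY THEOREM

We need to exclude accidental decouplings of orbitals. We call the hopping *regular* if the label-conserving Bloch amplitudes from the oxygen at $\hat x/2$ to $d_0$, $d_1$, $d_y$ and $d_z$ are nonzero at $k=(\pi,0)$ and at $k=(\pi,\pi)$. For nearest-neighbor hopping each is proportional to $\sin(k_x/2)$, so this holds whenever the nearest-neighbor terms dominate. In the generic model we require instead that the $d_0$–$d_1$ amplitude be nonzero at $(\pi,0)$.

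**Theorem 2.** *Let $\lambda\ne0$ and let the hopping be regular. If all mixing amplitudes vanish, $\mathcal H_S$ is isotropic throughout $\mathcal D$. If any mixing amplitude is nonzero, the subset of $\mathcal D$ on which $\mathcal H_S$ is isotropic has measure zero.*

The first statement is that of YHAE. To prove the second, suppose that $\mathcal H_S$ is isotropic on a set of positive measure. By analyticity it is then isotropic on all of $\mathcal D$, including the diagonal matrices $U$. We show that $h_I=0$.

### A. Reality of the Bloch Vector

Fix $\epsilon$ and a diagonal $U$. For small $s$ we have $\Gamma>0$, and Theorem 1 applies.

In the sector defining $\omega_L$, the ground manifold contains a single state, obtained by applying $S^-_{\rm tot}$ to the polarized state. For small $s$, $\omega_L$ is the difference between the values of $\mathcal H_S$ in these two states. Isotropy and the linked-cluster property give $\omega_L=O(s^{n+1})$ whenever $L>Cn$, where $C$ depends only on the hopping range. By Eq. (5), also $\mu_L=O(s^{n+1})$.

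Appendix A shows that $\mu_\infty$ is analytic near $s=0$, and that it agrees with $\mu_L$ through order $s^n$ for large $L$. Since $n$ is arbitrary, $\mu_\infty=0$ for small $s$. Thus $u$ is real up to phases. If we now normalize the $d_0$ component to $u_0=1$, this reads
$$
\operatorname{Im}\,[u_\alpha(k)u_\alpha^*(p)]=0\quad\text{for all }\alpha,k,p. \tag{6}
$$

Put $\xi_\alpha=1/\epsilon_\alpha$ for $\alpha\neq0$, and let $t(k)$ be $h_\uparrow(k)$ without the energies $\epsilon_\alpha$. The eigenvalue equation becomes
$$
u_\alpha=-\xi_\alpha\Big[\sum_\beta t_{\alpha\beta}u_\beta-E_1u_\alpha\Big],\qquad E_1=\sum_\beta t_{0\beta}u_\beta . \tag{7}
$$
By the implicit function theorem, its solution is analytic in $\xi$ near $\xi=0$, and there it is analytic in $s$ on $[0,1]$. Equation (6) therefore holds at $s=1$ for all small $\xi$.

Take $p=(\pi,0)$ or $(0,\pi)$, where $u(p)$ is real by Eq. (3). Iterating Eq. (7) shows that each component is a nonzero function of $\xi$ at one of these points:

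- For $d_z$, the coefficient of $\xi_z$ is $\pm\lambda$. For $d_x$ and $d_y$, the coefficient of $\xi_x$ is $\pm\lambda/2$.
- For $p_\sigma$, $p_\pi$ and $p_\zeta$, the coefficients of $\xi_\sigma$, $\xi_\pi\xi_z$ and $\xi_\zeta\xi_x$, respectively, are nonzero by regularity and $\lambda\ne0$.
- For $d_1$, the coefficient of $\xi_1\xi_\sigma$ is the product of the amplitudes from $p_{\sigma x}$ to $d_0$ and $d_1$. In the generic model we use the coefficient of $\xi_1$.

Equation (6) then forces $u(k)$ to be real for every $k$. The imaginary part of the eigenvalue equation gives
$$
h_I(k)\,u(k;\xi)=0\quad\text{for all }k\text{ and all small }\xi. \tag{8}
$$

### B. Vanishing of the Mixing Amplitudes

At $\xi=0$, Eq. (8) says that the column $d_0$ of $h_I$ vanishes. The term linear in $\xi_z$ removes the column $d_z$. The term linear in $\xi_x$ removes the columns $d_x$ and $d_y$ separately, because they contribute to rows with different labels. Since $h_I$ is antisymmetric, this finishes the proof for the generic model.

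With oxygens, the rows of label $x$ now contain only the column $p_{\zeta x}$. That component of $u$ is not identically zero, so the column vanishes. The same holds for $p_{\zeta y}$.

The remaining elements connect a $p_\pi$ orbital with $d_1$, $p_{\sigma x}$ and $p_{\sigma y}$. The corresponding row of Eq. (8) has the form
$$
m_1u_1+\mathbf m\cdot\mathbf u_\sigma=0, \tag{9}
$$
where $\mathbf u_\sigma$ contains the two $p_\sigma$ components. Set all $\xi$ to zero except $\xi_1$ and $\xi_\sigma$. Then Eq. (7) reduces to
$$
u_1=-\xi_1[t_{01}+\mathbf V_1\cdot\mathbf u_\sigma+(t_{11}-E_1)u_1],\qquad
\mathbf u_\sigma=-\xi_\sigma[\mathbf V_0+\mathbf V_1u_1+(t_{\sigma\sigma}-E_1)\mathbf u_\sigma]. \tag{10}
$$
Here $\mathbf V_0$ and $\mathbf V_1$ are the amplitudes from $d_0$ and $d_1$ to the two $p_\sigma$ orbitals.

At $(\pi,\pi)$ these vectors are proportional to $(1,-1)$ and $(1,1)$. At $(\pi,0)$ their scalar product is nonzero. For almost every $k$ they are therefore independent and not orthogonal, and we fix such a $k$.

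The coefficients of $\xi_\sigma$, $\xi_1$ and $\xi_1\xi_\sigma$ in Eq. (9) give
$$
\mathbf m\cdot\mathbf V_0=0,\qquad m_1t_{01}=0,\qquad m_1\mathbf V_1\cdot\mathbf V_0+t_{01}\,\mathbf m\cdot\mathbf V_1=0 .
$$
Multiplying the last relation by $m_1$ shows that $m_1=0$.

Suppose that $\mathbf m\ne0$. Then $\mathbf u_\sigma$ is parallel to $\mathbf V_0$ for all $\xi$, and projecting the second equation in (10) on $\mathbf m$ gives
$$
\mathbf m\cdot t_{\sigma\sigma}\mathbf u_\sigma+(\mathbf m\cdot\mathbf V_1)u_1=0 .
$$
Setting $\xi_1=0$ shows that $\mathbf m\cdot t_{\sigma\sigma}\mathbf V_0=0$, so the first term vanishes for all $\xi$. This is a contradiction, since $\mathbf m\cdot\mathbf V_1\ne0$ and $u_1\not\equiv0$. Hence $h_I(k)=0$ for almost every $k$, and by continuity for all $k$. ∎

### C. Examples

In the two-center approximation [13], second-neighbor Cu–Cu hopping has the mixing amplitudes
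$$t_{1z}=\pm\tfrac{\sqrt3}{4}[(dd\delta)-(dd\sigma)],\qquad t_{xy}=\pm\tfrac12[(dd\pi)-(dd\delta)].$$
It preserves the isotropy theorem only if the three integrals are equal.

Between neighboring oxygens the mixing amplitudes are
$$
t_\parallel=\langle p_x|\mathcal H|p_x\rangle=\langle p_y|\mathcal H|p_y\rangle=\tfrac12[(pp\sigma)+(pp\pi)],\qquad t_\zeta=\langle p_z|\mathcal H|p_z\rangle=(pp\pi). \tag{11}
$$
They vanish together only if there is no O–O hopping at all. The $p_\sigma$–$p_\sigma$ hopping kept in three-band models conserves the label, so those models retain only a part that cannot cause anisotropy.

## V. ANISOTROPY OF THE CuO$_2$ PLANE

### A. Sixth-Order Result

We now keep nearest-neighbor Cu–O hopping ($t_{pd}$) and nearest-neighbor O–O hopping ($t_{pp}$). By symmetry, the up member of the ground doublet has the form
$$
g_0\,d_0{\uparrow}+ig_z\,d_z{\uparrow}+g_\perp(d_y-id_x){\downarrow},
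$$
with real coefficients. For small $\lambda$ they are $g_0\simeq1$, $g_z\simeq-\lambda/\epsilon_z$ and $g_\perp\simeq-\lambda/2\epsilon_x$.

Let $a$, $c$ and $c'$ be the hopping amplitudes from $d_0$, $d_z$ and $d_y$ to the oxygen at $\hat x/2$. Put $A=ag_0$, $B=cg_z$ and $C=c'g_\perp$. Measuring the oxygen energies from the ground doublet, define
$$
b_\sigma=\frac{t_\parallel AB}{\epsilon_\sigma^2\epsilon_\pi},\quad
b_\pi=\frac{t_\parallel AB}{\epsilon_\sigma\epsilon_\pi^2},\quad
b_\zeta=-\frac{t_\zeta C^2}{\epsilon_\zeta^3},\quad
f_{nn'}=\frac{(\epsilon_n+\epsilon_{n'})U_{nn'}}{\epsilon_n+\epsilon_{n'}+U_{nn'}} . \tag{12}
$$
We write the coupling of a pair as $J^\perp(S_i^xS_j^x+S_i^yS_j^y)+J^zS_i^zS_j^z$.

**Theorem 3.** *For any Hartree interaction, through sixth order in the hopping and to all orders in $\lambda$, the nearest-neighbor bond has*
$$
J^\perp-J^z=\delta\equiv16\sum_{n,n'=\sigma,\pi,\zeta}f_{nn'}\,b_nb_{n'} . \tag{13}
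$$
*If the copper repulsion is orbital independent, the entire anisotropic part of $\mathcal H_S$ through this order is*
$$
\mathcal H_\delta=-\delta\sum_{\text{1st and 2nd neighbors}}S_i^zS_j^z . \tag{14}
$$

The derivation is in Appendix B. The nearest-neighbor term arises when the two holes meet on one of the four oxygens beside the bond. A Cu–O–Cu cluster does not contain these oxygens.

For small $\lambda\neq0$, $\delta$ is strictly positive unless $t_\parallel=t_\zeta=0$. If $t_\parallel\ne0$, then $b_\sigma$ and $b_\pi$ have the same sign and are of order $\lambda$, while $b_\zeta$ is of order $\lambda^2$. If $t_\parallel=0$, then $\delta=16f_{\zeta\zeta}b_\zeta^2$. For this model the converse thus holds at every choice of $\epsilon$ and $U$, once $\lambda$ is small enough.

For degenerate oxygen levels $\Delta$ and a constant oxygen repulsion $U_p$,
$$
\delta=\frac{32U_p\,(2t_\parallel AB-t_\zeta C^2)^2}{\Delta^5(2\Delta+U_p)}\simeq\frac{128\,\lambda^2a^2c^2t_\parallel^2\,U_p}{\epsilon_z^2\,\Delta^5(2\Delta+U_p)} . \tag{15}
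$$
The second-neighbor path is the Cu–O–O–Cu path of Ref. [8]. Equation (44) of the preprint of that work has the last form in Eq. (15), with 256 in place of 128. Our Eq. (B2) reproduces their Eq. (38) for the 90° bond exactly, and Appendix B checks our coefficient independently.

### B. Magnitude and Effect on the Néel State

From Ref. [4] we take $a=1.3$, $|c|=0.75$, $\epsilon_z=1.8$ and $\Delta=3.25$, all in eV. We add the representative values $\lambda=0.1$, $t_\parallel=0.35$ and $U_p=4$. Equation (15) then gives $\delta\approx50\ \mu$eV, whereas YHAE found about $30\ \mu$eV from Coulomb exchange. Since $a/\Delta\approx0.4$, only the order of magnitude is significant.

In the classical Néel state the two sums in Eq. (14) cancel. The remainder can be estimated from linear spin-wave theory for the Heisenberg model. At order $S$ the longitudinal correlations still cancel. The transverse correlation at separation $r$ is
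$$\tfrac S2\Big\langle e^{ik\cdot r}\sqrt{(1-\gamma_k)/(1+\gamma_k)}\Big\rangle,\qquad \gamma_k=\tfrac12(\cos k_x+\cos k_y).$$
If the staggered moment makes an angle $\theta$ with the $z$ axis, the angle-dependent energy per site is
$$
-2\delta SI\cos^2\theta,\qquad I=\Big\langle\frac{(\cos k_x-\cos k_y)^2}{8\sqrt{1-\gamma_k^2}}\Big\rangle\approx0.13 . \tag{16}
$$
A nearest-neighbor easy-plane anisotropy $\delta_K$ contributes $2\delta_KS^2\cos^2\theta$. For $S=1/2$, this leading estimate in $1/S$ therefore replaces $\delta_K$ by $\delta_K-0.26\,\delta$.

## VI. DISCUSSION AND CONCLUSIONS

### A. Discussion

Tetragonal symmetry and the absence of Coulomb exchange do not suffice for isotropy. The hopping must also conserve the orbital labels. When it does not, the Bloch vector is generically not real up to phases, and a uniformly reversed spin cannot avoid double occupancy.

The results have the following limits. Theorem 1 assumes intra-orbital repulsion and an isolated narrow band. Theorem 2 leaves a set of measure zero undecided. Orbital-independent interactions form such a set, and for them we have proved the converse only in the model of Sec. V.

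### B. Conclusions

(1) For regular hopping of any finite range, the isotropy theorem holds if and only if no hopping connects different labels.

(2) Without Coulomb exchange a U(1) symmetry always remains. The biaxial exchange found by YHAE does require interactions beyond the Hartree form.

(3) In the setting of Theorem 1 the uniform spin-flip energy is never negative. Whether it vanishes depends only on the Bloch vector, and not on the strength of the repulsion.

(4) Oxygen–oxygen hopping gives the straight Cu–O–Cu bond the anisotropy (13), with no Coulomb exchange. Its leading contribution to the classical Néel energy cancels, so Coulomb exchange remains the natural source of the observed easy plane.

## APPENDIX A: VOLUME DEPENDENCE OF $\mu_L$

Write
$$
Q[c]=\langle m|c|^2\rangle-\sum_\alpha|\langle c\,u_\alpha^{*2}\rangle|^2,\qquad m(k)=\sum_\alpha\langle|u_\alpha|^2\rangle|u_\alpha(k)|^2 .
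$$
For $L=\infty$ the function $m$ is continuous and positive. The form is a multiplication operator minus an operator of finite rank, so its spectrum below $\min m$ is discrete. If $\mu_\infty=0$, the infimum is therefore attained.

For $0<\nu<\min m$, we have $\mu>\nu$ if and only if the finite matrix $\langle u_\alpha^{*2}u_\beta^2/(m-\nu)\rangle$ has norm less than one. Its entries are averages of continuous periodic functions, which converge as $L\to\infty$. Thus $\mu_\infty>\nu$ implies $\mu_L>\nu$ for all large $L$.

At $s=0$ the vector $u$ is real and independent of $k$, and
$$Q=\Big(\sum_\alpha u_\alpha^4\Big)\big(\langle|c|^2\rangle-|\langle c\rangle|^2\big).$$
The lowest eigenvalue is simple and isolated, so it is analytic near $s=0$. Its $n$th Taylor coefficient is built from averages of trigonometric polynomials of degree at most a constant times $n$. For $L$ larger than this degree, the discrete averages equal the zone integrals.

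## APPENDIX B: DERIVATION OF THEOREM 3

The number of Cu–O hops is even. Terms with two such hops involve one hole, and are constants by time reversal. Terms without O–O hops are isotropic by Ref. [4]. Through sixth order we therefore need only the terms with four Cu–O hops. The normalization terms at this order are products of constants.

Let $h_p$ be the one-hole Hamiltonian of the oxygen lattice. Let $v_i$ be the oxygen state reached by one hop from the up state of copper $i$, and put $w_i=-h_p^{-1}v_i$. In the basis $(p_x{\uparrow},p_y{\uparrow},p_z{\downarrow})$ the operator $h_p$ is real, and
$$
v(\pm\hat x/2)=\pm(A,\,iB,\,C),\qquad v(\pm\hat y/2)=\pm(iB,\,-A,\,-iC). \tag{B1}
$$
The down state gives the complex conjugate vectors in the time-reversed basis. Inversion through the midpoint of a pair interchanges $w_i$ and $w_j$. Hence $w_j^\dagger w_i$ and $w_j^\dagger h_pw_i$ are real.

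**Two holes on a copper.** This channel is the second-order term of a generic model whose hopping is mediated by $h_p^{-1}$. For a pair along a crystal axis, the mirror planes containing the bond make this hopping conserve labels. The contribution is then isotropic for any Hartree interaction.

For other pairs, with orbital-independent copper repulsion, the spin dependence comes only from hopping between the ground doublets [1,4]. That amplitude is $-w_j^\dagger h_pw_i$, which is real. The contribution is again isotropic.

**Two holes on the oxygens.** Put $H_2=h_p\otimes1+1\otimes h_p$, and let $W$ be the oxygen interaction. The two orders in which the holes can leave the coppers add up to
$$w_i\otimes v_j+v_i\otimes w_j=-H_2(w_i\otimes w_j).$$
The effective Hamiltonian is therefore given by the matrix elements, between antisymmetrized states $w_i\otimes w_j$, of
$$
-H_2(H_2+W)^{-1}H_2=-H_2+T,\qquad T=W-W(H_2+W)^{-1}W .
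$$
The term $-H_2$ involves only the real overlaps above, so it is isotropic.

Without O–O hopping, $T$ equals $f_{nn'}$ when the holes occupy the orbitals $n,n'$ of one oxygen, and vanishes otherwise. Its direct matrix element is spin independent. With $\rho_n(r)=w_i^*(r,n)\,w_j(r,n)$, its exchange matrix elements give
$$
J^z=-2\sum_{r,n,n'}f_{nn'}\rho_n^*\rho_{n'},\qquad J^\perp=-2\operatorname{Re}\sum_{r,n,n'}f_{nn'}\rho_n\rho_{n'} .
$$
Consequently
$$
J^\perp-J^z=4\sum_r\sum_{nn'}f_{nn'}\operatorname{Im}\rho_n(r)\operatorname{Im}\rho_{n'}(r). \tag{B2}
$$
On the bridging oxygen of a nearest-neighbor pair, inversion gives $w_j=-w_i$. Thus $\rho_n$ is real there.

The operator $T$ has no first-order correction in $t_{pp}$, because one hop separates the holes. Its second-order correction is needed only between zeroth-order vectors $w_i$ and $w_j$, which overlap only on a bridging oxygen. By the mirror symmetries it is diagonal in the orbitals of that oxygen. It merely shifts $f_{nn'}$ where $\rho_n$ is real, and causes no anisotropy.

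It remains to find $\operatorname{Im}\rho_n$ to first order in $t_{pp}$. This requires an O–O link joining an oxygen of $i$ to an oxygen of $j$, which exists only for first and second neighbors. For a first-neighbor pair, the four oxygens beside the bond contribute. For a second-neighbor pair, the four oxygens of the common plaquette contribute. Each does so through exactly one link.

Up to a sign common to all $n$, each contribution equals that of the link from $\hat x/2$ to $\hat y/2$ around one copper. This follows from the point group and from the fact that the two coppers adjacent to an oxygen give it opposite vectors $v$. From Eq. (B1),
$$
\operatorname{Im}\rho_\sigma=\operatorname{Im}\frac{(-A)(t_\parallel\,iB)}{\epsilon_\sigma^2\epsilon_\pi},\quad
\operatorname{Im}\rho_\pi=\operatorname{Im}\frac{(-iB)(t_\parallel A)}{\epsilon_\pi^2\epsilon_\sigma},\quad
\operatorname{Im}\rho_\zeta=\operatorname{Im}\frac{(iC)(t_\zeta C)}{\epsilon_\zeta^3}.
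$$
These are $-b_\sigma$, $-b_\pi$ and $-b_\zeta$. The label-conserving O–O amplitudes contribute only to the real parts. Inserting four such oxygens into Eq. (B2) proves Eqs. (13) and (14). ∎

**Check.** Equation (14) gives a uniform spin-flip energy $4\delta$, whose term linear in $U_{\sigma\sigma}$ is $64U_{\sigma\sigma}b_\sigma^2$. We can obtain this term independently from Eq. (4) with $c=1$. To leading order and up to signs, the $p_{\sigma x}$ component of $u$ has
$$
\operatorname{Re}u=\frac{2A}{\epsilon_\sigma}\sin\frac{k_x}2,\qquad \operatorname{Im}u=\frac{4t_\parallel B}{\epsilon_\sigma\epsilon_\pi}\cos\frac{k_x}2\,\sin k_y .
$$
It contributes $4\langle(\operatorname{Re}u)^2\rangle\langle(\operatorname{Im}u)^2\rangle=32b_\sigma^2$ to $Q$. The two oxygens together give $64U_{\sigma\sigma}b_\sigma^2$, in agreement.

## REFERENCES

1. T. Moriya, Phys. Rev. **120**, 91 (1960).
2. T. A. Kaplan, Z. Phys. B **49**, 313 (1983).
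3. L. Shekhtman, O. Entin-Wohlman and A. Aharony, Phys. Rev. Lett. **69**, 836 (1992).
4. T. Yildirim, A. B. Harris, A. Aharony and O. Entin-Wohlman, Phys. Rev. B **52**, 10239 (1995); cond-mat/9503155.
5. O. Entin-Wohlman, A. B. Harris and A. Aharony, Phys. Rev. B **53**, 11661 (1996).
6. X. Z. Zhang, L. Jin and Z. Song, arXiv:1005.2723.
7. V. Yushankhai and R. Hayn, Europhys. Lett. **47**, 116 (1999).
8. S. Tornow, O. Entin-Wohlman and A. Aharony, Phys. Rev. B **60**, 10206 (1999); cond-mat/9902270.
9. J. Chaloupka, G. Jackeli and G. Khaliullin, Phys. Rev. Lett. **105**, 027204 (2010).
10. E. Barts, P. Barone and M. Mostovoy, arXiv:2603.19630.
11. M. Gonçalves, J. Herzog-Arbeitman, J. F. Mendez-Valderrama, A. Feuerpfeil, B. A. Bernevig and N. Regnault, arXiv:2610.10706.
12. S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. (N.Y.) **326**, 2793 (2011).
13. J. C. Slater and G. F. Koster, Phys. Rev. **94**, 1498 (1954).
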